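\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Cp}{\mathbb{C}^{+}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\title{A short proof of the uniform asymptotic expansions\\ for Whittaker functions with $\mu$ large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A self-contained proof is given of Dunster's expansions for $M_{\kappa,\mu}(z)$, $W_{\kappa,\mu}(z)$ and $W_{-\kappa,\mu}(ze^{-\pi i})$ as $\mu\to\infty$, with $0\le\kappa/\mu\le1-\delta$ and $0\le\arg(z)\le\pi$. The Liouville-Green expansions, with slightly sharper error bounds, follow from one differential inequality applied to the Whittaker functions themselves. The Airy expansions are first established on the real axis, where there is no turning point. The maximum principle then carries them to the whole upper half plane, including the turning point.
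\end{abstract}

\section{Introduction}\label{sec1}

Our aim is to simplify the proof of the uniform expansions for Whittaker functions found by Dunster \cite{D21}. The parameters satisfy $\mu\to\infty$ and $\lambda=\kappa/\mu\in[0,1-\delta]$, with $\delta\in(0,1)$ fixed, and all order estimates for large $\mu$ are uniform in $\lambda$. We work in $\Cp=\{z\ne0:0\le\arg(z)\le\pi\}$. Other values of $\arg(z)$ are reached by reflection and analytic continuation, as in \cite{D21}.

The functions to be approximated, familiar from the Coulomb problem, are
\[
y_{-1}=M_{\kappa,\mu}(\mu z),\qquad y_0=W_{\kappa,\mu}(\mu z),\qquad y_1=W_{-\kappa,\mu}(\mu ze^{-\pi i}).
\]
They are the solutions of
\begin{equation}\label{ode}
\frac{d^2y}{dz^2}=\left\{\frac{\mu^2Z^2}{4z^2}-\frac1{4z^2}\right\}y,\qquad Z=(z^2-4\lambda z+4)^{1/2},
\end{equation}
that are recessive at $z_{-1}=0$, $z_0=+\infty$ and $z_1=\infty e^{\pi i}$, respectively. (Our labels $-1,0,1$ replace the labels $1,2,3$ of \cite[Sect.~2]{D21}.)

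We take the following classical facts from \cite[Sects.~9.2, 9.7, 13.14 and 13.19]{DLMF}. For fixed parameters with $\mu>0$,
\begin{align}
M_{\kappa,\mu}(z)&=z^{\mu+1/2}\{1+\OO(z)\},\quad W_{\kappa,\mu}(z)=\OO(z^{1/2-\mu})&&(z\to0),\label{zero}\\
W_{\pm\kappa,\mu}(z)&=z^{\pm\kappa}e^{-z/2}\{1+\OO(z^{-1})\}&&(z\to\infty,\ |\arg(z)|\le\tfrac54\pi),\label{inf}
\end{align}
the braced factor in \eqref{zero} being entire. With $\Gamma_\pm=\Gamma(\mu\pm\kappa+\frac12)$,
\begin{equation}\label{conn}
\frac{y_{-1}}{\Gamma(2\mu+1)}=\frac{ie^{(\mu-\kappa)\pi i}}{\Gamma_+}\,y_0+\frac{e^{-\kappa\pi i}}{\Gamma_-}\,y_1 .
\end{equation}
The Airy functions $\Ai_j(x)=\Ai(xe^{-2\pi ij/3})$ satisfy $\sum_{j=-1}^1e^{-2\pi ij/3}\Ai_j(x)=0$, and as $x\to\infty$ in closed subsectors of $|\arg(x)|<\pi$,
\begin{equation}\label{airy}
\Ai(x)\sim\frac{\exp(-\frac23x^{3/2})}{2\sqrt\pi\,x^{1/4}},\qquad
\Ai'(x)\sim-\frac{x^{1/4}\exp(-\frac23x^{3/2})}{2\sqrt\pi}.
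\end{equation}
No general theorem on equations with a large parameter will be used.

For this range of parameters Olver \cite[Chap.~7, Sect.~11.1]{Olver} gave one-term approximations on the positive axis. The complete Liouville-Green (LG) expansions of \cite[Thms.~2.1--2.3]{D21} rest on \cite{D20}. There solutions are constructed from a Volterra integral equation, by Olver's theorem on successive approximations \cite[Chap.~6, Thm.~10.1]{Olver}, and they are afterwards identified with Whittaker functions. In Section~\ref{sec2} we estimate the Whittaker functions directly, so that neither construction nor identification is needed. The coefficients, the formula for the residual, and the device of sharpening a bound with extra terms are those of \cite{D20}. Our estimate is of Gronwall's type, and its separation of a slow component from a damped one goes back at least to Levinson \cite{Lev}. We also prove that the required paths exist, which in \cite{D21} is read from a plot of level curves.

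The Airy expansions \cite[Thms.~3.1 and 3.2]{D21} rest on the theory of Dunster, Gil and Segura \cite{DGS17,DGS20}. That theory estimates the coefficients of the Airy functions in complex sectors about the turning point, and then treats a neighbourhood of that point separately by Cauchy integrals. Section~\ref{sec3} keeps two of its ideas: solving for these coefficients in terms of two exact solutions (see also Boyd \cite{Boyd}), and comparing normalisations at the singularities. The simplification is that the coefficients, suitably scaled, are bounded analytic functions in the \emph{whole} half plane. They therefore need to be estimated only on the real axis. The closest argument we know is the local passage from an annulus to a disk in \cite[Sect.~4]{D25}. For recent results in the complementary range $0\le\mu\le(1-\delta)\kappa$, see \cite{D26}.

\section{Liouville-Green expansions}\label{sec2}

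The turning points of \eqref{ode} are $z^\pm=2\lambda\pm2i\sqrt{1-\lambda^2}$, and only $z^+$ lies in $\Cp$. The Liouville variable is
\begin{equation}\label{xi}
\xi=\tfrac12Z-\lambda\ln(Z+z-2\lambda)-\ln\left(\frac{Z-\lambda z+2}{z}\right),\qquad\frac{d\xi}{dz}=\frac{Z}{2z}.
\end{equation}
On the positive axis we take $Z$ and $(z/Z)^{1/2}$ positive and $\xi$ real. The continuations of these branches within $|z|<2$ and within $|z|>2$ are called \emph{initial}. For them
\begin{equation}\label{xiends}
\xi=\begin{cases}\ln(\tfrac14z)+1-\lambda\ln(2-2\lambda)+\OO(z)&(z\to0),\\[2pt]
\tfrac12z-\lambda\ln(2z)-\lambda-\ln(1-\lambda)+\OO(z^{-1})&(z\to\infty).\end{cases}
\end{equation}

In this section primes denote $d/d\xi$. The substitution $Y=(Z/z)^{1/2}y$ turns \eqref{ode} into
\begin{equation}\label{Y}
Y''=(\mu^2+2F_1)Y,
\end{equation}
where $F_1=-\frac12z\{z^3+(4\lambda^2-16)z+16\lambda\}Z^{-6}$. Define
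\begin{equation}\label{rec}
F_{s+1}=-\tfrac12F_s'-\tfrac12\sum_{k=1}^{s-1}F_kF_{s-k},\qquad G_{n,s}=\sum_{k=s}^{n-1}F_kF_{s+n-k-1}.
\end{equation}
By induction $F_s=zp_s(z)Z^{-3s-3}$, where $p_s$ is a polynomial in $z$ and $\lambda$ of degree at most $2s+1$ in $z$. Hence
\begin{equation}\label{E}
E_s(z)=\int_{+\infty}^zF_s\,d\xi=\frac12\int_{+\infty}^z\frac{p_s(t)}{Z^{3s+2}(t)}\,dt
\end{equation}
is analytic at $0$ and at $\infty$, and $E_s(\infty)=0$. Its initial branch is obtained by integrating along the positive axis. For a path $\mathscr L$ put
\begin{equation}\label{omega}
\omega_n=2\int_{\mathscr L}|F_n\,d\xi|+\sum_{s=1}^{n-1}\frac1{\mu^s}\int_{\mathscr L}|G_{n,s}\,d\xi|,\qquad
\varpi_n=\sum_{s=0}^{n-2}\frac4{\mu^s}\int_{\mathscr L}|F_{s+1}\,d\xi|.
\end{equation}
These are the quantities that appear in the bounds of \cite{D21}.

All of our error bounds come from the next lemma. In it $F_1$ may be any function analytic along the path, with $F_s$ given by \eqref{rec} and $E_s'=F_s$.

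\begin{lemma}\label{lem}
Let $u=\pm\mu$, and let $\mathscr L$ be a piecewise $C^1$ path, possibly starting at infinity, along which $\Re(u\xi)$ is nondecreasing and $\omega_n,\varpi_n$ are finite. Write a solution of \eqref{Y} as $Y=h\exp\{u\xi+\sum_{s=1}^{n-1}E_su^{-s}\}$. If $h\to1$ and $h'\to0$ at the start of $\mathscr L$, then at its end
\begin{equation}\label{basic}
|h-1|\le e^{\varpi_n/\mu}\left(e^{\omega_n/\mu^n}-1\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $T=\sum_{s=1}^{n-1}F_su^{-s}$. Substitution gives $h''+2uh'=Rh-2Th'$, where by \eqref{rec}
\[
R=2F_1-2uT-T'-T^2=u^{1-n}\Bigl(2F_n-\sum_{s=1}^{n-1}G_{n,s}u^{-s}\Bigr).
\]
Set $b=h'/(2u)$ and $a=h-1+b$. Then
\[
a'=Rh/(2u)-2Tb,\qquad b'=a'-2ub.
\]
Since $\Re(u\,d\xi)\ge0$, the term $-2ub$ cannot increase $|b|$, and so $d|b|\le|da|$ along the path. The function $V=|a|+|b|$ is locally Lipschitz, dominates $|h-1|$, and satisfies almost everywhere
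\[
dV\le2|da|\le\mu^{-1}(1+V)|R\,d\xi|+4V|T\,d\xi|.
\]
With $P=4\int|T\,d\xi|\ge0$, measured from the start, it follows that
\[
d\ln(1+e^{-P}V)\le\mu^{-1}|R\,d\xi|.
\]
Integrate from the start, where $V\to0$, and use $P\le\varpi_n/\mu$ and $\mu^{-1}\int|R\,d\xi|\le\omega_n/\mu^n$.
\end{proof}

Put $u_0=-\mu$ and $u_{\pm1}=\mu$. A \emph{progressive} path for $y_j$ is a piecewise $C^1$ path in $\Cp\setminus\{z^+\}$ that starts at $z_j$ and along which $\Re(u_j\xi)$ is nondecreasing. All branches are initial near $z_j$ and are continued along the path. Our first main result is as follows.

\begin{theorem}\label{thmLG}
Let $n\ge1$, $r\ge0$ and $j=0,\pm1$, and let $\mathscr L$ be any progressive path from $z_j$ to $z$. Then
\begin{equation}\label{LG}
y_j=C_j\left(\frac zZ\right)^{1/2}\exp\left\{u_j\xi+\sum_{s=1}^{n-1}\frac{E_s(z)-E_s(z_j)}{u_j^s}\right\}\{1+\eta_{n,j}(\mu,z)\},
\end{equation}
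where
\[
C_{-1}=\sqrt{2\mu}\left(\frac{4\mu}e\right)^{\mu}\{2(1-\lambda)\}^\kappa,\qquad
C_0=\frac1{(1-\lambda)^{\mu}}\left(\frac\mu{2e}\right)^\kappa,\qquad C_1=\frac{e^{\kappa\pi i}}{C_0},
\]
and, with $\Sigma=\sum_{s=n}^{n+r-1}\{E_s(z)-E_s(z_j)\}u_j^{-s}$,
\begin{equation}\label{bound}
|\eta_{n,j}(\mu,z)|\le\left|e^\Sigma-1\right|+\exp\left\{\Re(\Sigma)+\frac{\varpi_{n+r}}\mu\right\}
\left[\exp\left\{\frac{\omega_{n+r}}{\mu^{n+r}}\right\}-1\right].
\end{equation}
\end{theorem}

\begin{proof}
Let \eqref{LG} define $h=1+\eta_{n,j}$. For $j=-1$, \eqref{zero} and \eqref{xiends} show that $h$ is analytic at $z=0$ with value $1$. For $j=0,1$, \eqref{inf} and \eqref{xiends} show that $h=1+\OO(z^{-1})$ in $-\frac14\pi\le\arg(z)\le\frac54\pi$, so $dh/dz\to0$ in $\Cp$ by Cauchy's estimate. In each case $h\to1$ and $h'=(2z/Z)\,dh/dz\to0$ at $z_j$. Lemma~\ref{lem} now gives \eqref{bound} for $r=0$. The general case follows from $1+\eta_{n,j}=e^\Sigma(1+\eta_{n+r,j})$.
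\end{proof}

Because $e^x-1\le xe^x$, the bound \eqref{bound} implies those of \cite[Thms.~2.1 and 2.2]{D21}, on every path allowed there.

\subsection{Regions of validity}\label{sec21}

We next show that progressive paths reach all the points claimed in \cite{D21}. On the vertical segment below $z^+$, the arguments of the two logarithms in \eqref{xi} lie in the upper and lower half planes, respectively. They end at $2i\sqrt{1-\lambda^2}$ and $-i\sqrt{1-\lambda^2}$, so
\begin{equation}\label{xit}
\xi(z^+)=-\lambda\ln2-\tfrac12(1+\lambda)\ln(1-\lambda^2)+\tfrac12(1-\lambda)\pi i.
\end{equation}
Define $\xi^+=\frac23\zeta^{3/2}=\xi-\xi(z^+)$, with $\arg(\zeta)\to0$ as $z\to+\infty$.

\begin{lemma}\label{map}
The function $\zeta$ is analytic in $\Cp$, and maps it one-to-one onto the union $D$ of the three sets
\begin{align*}
-\tfrac43\pi\le\arg(\zeta)\le-\tfrac23\pi,&\qquad|\Im(\xi^+)|\le\tfrac12(1+\lambda)\pi;\\
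-\tfrac23\pi\le\arg(\zeta)\le0,&\qquad|\Im(\xi^+)|\le\tfrac12(1-\lambda)\pi;\\
0\le\arg(\zeta)\le\tfrac23\pi.&
\end{align*}
The negative and positive half axes go to the curved edges of the first and second sets.
\end{lemma}

\begin{proof}
A circuit of $z^+$ changes the sign of $\xi^+$, so $(\xi^+)^2$ is analytic in $\Cp$, with a triple zero at $z^+$. Traverse the boundary of $\{z\in\Cp:N^{-1}\le|z|\le N\}$ positively from $z=-N$, taking $Z>0$ on the real axis. By \eqref{xi}, \eqref{xiends} and \eqref{xit}, $\xi^+$ moves leftwards along $\Im(\xi^+)=\frac12(1+\lambda)\pi$ on the negative axis, and rightwards along $\Im(\xi^+)=-\frac12(1-\lambda)\pi$ on the positive axis. It tends to infinity on both semicircles as $N\to\infty$. Up to $o(1)$, $\arg(\xi^+)$ increases by $\pi$ on each half axis, by $0$ on the small semicircle and by $\pi$ on the large one. So $(\xi^+)^2$ has just three zeros, and $\zeta$ is analytic with a single simple zero. The images of the half axes are as stated.

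The image of the contour thus winds once about $0$. Fix $\zeta_*\notin\partial D$ and take $N$ large. The segment from $0$ to $\zeta_*$ misses this image if $\zeta_*\in D$, and otherwise crosses it once, from left to right. Accordingly $\zeta_*$ has one preimage or none. By the open mapping theorem no interior point is sent to $\partial D$.
\end{proof}

In particular $\phi=(z/Z)^{1/2}\zeta^{1/4}=(2\,d\zeta/dz)^{-1/2}$ is analytic and nonzero in $\Cp$. Put
\[
\zeta_j=\zeta e^{-2\pi ij/3},\qquad\xi_j=\tfrac23\zeta_j^{3/2}\qquad(|\arg(\zeta_j)|<\pi).
\]
Let $S_j\subset\Cp$ be the region $|\arg(\zeta_j)|\le\frac13\pi$, and let $\gamma_j$ be the level curve on which $\zeta_j\le0$. Let $Z_j(\delta)$ consist of the points of $\Cp$ at distance at least $\delta$ from $\gamma_j$. For the branch in \eqref{LG}, continued in $\Cp\setminus\gamma_j$, we have $u_j\xi^+=-\mu\xi_j$. The values in $\Cp\setminus\gamma_0$ are called \emph{principal}.

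We also need the effect of a circuit of $z^+$ on the coefficients. Let $l_s$ be the real number $E_s(-\infty)$ obtained from \eqref{E} by integrating along the real axis with $Z>0$. A circuit multiplies $dE_s$ by $(-1)^s$, so it replaces $E_s$ by $(-1)^sE_s+l_s$. Now \eqref{rec} says that the formal series $Q=u+\sum F_su^{-s}$ satisfies $Q'+Q^2=u^2+2F_1$. As in \cite{DGS17}, we take the part of this equation that is odd in $u$ and integrate, to get
\[
\sum_{s\ge1}\frac{E_{2s}}{u^{2s}}=-\frac12\ln\Bigl\{1+\sum_{s\ge0}\frac{F_{2s+1}}{u^{2s+2}}\Bigr\}.
\]
So $E_{2s}$ is rational and $l_{2s}=E_{2s}(0)=0$. Hence $E_s^+=E_s-\frac12l_s$ is multiplied by $(-1)^s$ when $\xi^+$ changes sign.

\begin{theorem}\label{thmreg}
Every $z\in Z_j(\delta)$ is joined to $z_j$ by a progressive path in $\Cp\setminus\gamma_j$ on which $\omega_n$ and $\varpi_n$ are $\OO(1)$, uniformly in $z$. Thus $\eta_{n,j}=\OO(\mu^{-n})$ uniformly in $Z_j(\delta)$. The branches in \eqref{LG} are principal unless $j=\pm1$ and $z\in S_{-j}$. In that case, in terms of principal values,
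\begin{equation}\label{other}
y_j=-ijC_je^{2\mu\xi(z^+)}\left(\frac zZ\right)^{1/2}\exp\left\{-\mu\xi+\sum_{s=1}^{n-1}\frac{(-1)^sE_s(z)+l_s-E_s(z_j)}{\mu^s}\right\}\{1+\eta_{n,j}\},
\end{equation}
and \eqref{bound} holds with $(-1)^sE_s(z)+l_s$ in place of $E_s(z)$.
\end{theorem}

\begin{proof}
Let $\epsilon=\delta^2/40$. In $\Cp$ we have $|Z|\ge|z-z^+|$ and $|z|\le|z-z^+|+2$, so $|d\xi/dz|\ge\delta/10$ when $|z-z^+|\ge\delta/2$. Since $z^+\in\gamma_j$, any path from $z\in Z_j(\delta)$ to $\gamma_j$ therefore has $\int|d\xi|\ge2\epsilon$.

In the variable $\xi_j$ the pieces of $D$ are horizontal strips, one of them a half plane, each wider than $\epsilon$ and with one edge on the real axis. Write $\xi_j(z)=x_1+ix_2$, and suppose that $\arg(\zeta_j)\ge0$; the other case is the mirror image. The segment to the origin shows that $|x_1+ix_2|\ge2\epsilon$. If $x_2<0$, the horizontal segment to $\gamma_j$ shows that $x_1\le-2\epsilon$. So either $|x_1|\ge\epsilon$ or $x_2>\epsilon$. The path
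\[
+\infty+i\epsilon\ \longrightarrow\ x_1+i\epsilon\ \longrightarrow\ x_1+ix_2
\]
thus stays in the strips, is progressive, and has $|\xi_j|\ge\epsilon$. On it $\int|\xi_j^{-2}d\xi_j|\le4\pi/\epsilon$. Moreover $(\xi^+)^2F_s$ is bounded for $|\xi^+|\ge\epsilon$, uniformly in $\lambda$. Near $0$ and $\infty$ this follows from \eqref{xiends} and the form of $F_s$, and elsewhere from compactness. This bounds $\omega_n$ and $\varpi_n$.

Finally, when $j=\pm1$ and $z\in S_{-j}$, the continued value of $\arg(\zeta)$ is the principal one plus $2\pi j$. This multiplies $(z/Z)^{1/2}=\phi\zeta^{-1/4}$ by $-ij$, and replaces $\xi$ and $E_s$ by $2\xi(z^+)-\xi$ and $(-1)^sE_s+l_s$.
\end{proof}

With \eqref{xit} inserted, \eqref{other} is \cite[Thm.~2.3]{D21}.

\section{Turning point expansions}\label{sec3}

Following \cite{DGS17}, let $a_1=\frac5{72}$ and $\tilde a_1=-\frac7{72}$, and continue both sequences by the rule $a_{s+1}=\frac12(s+1)a_s+\frac12\sum_{k=1}^{s-1}a_ka_{s-k}$. Put
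\[
\cE_s=E_s^++\frac{(-1)^sa_s}{s(\xi^+)^s},\qquad\tilde\cE_s=E_s^++\frac{(-1)^s\tilde a_s}{s(\xi^+)^s},
\]
and
\[
A^{[m]}=\exp\Bigl\{\sum_{s=1}^m\frac{\tilde\cE_{2s}}{\mu^{2s}}\Bigr\}\cosh\Bigl\{\sum_{s=0}^m\frac{\tilde\cE_{2s+1}}{\mu^{2s+1}}\Bigr\},\qquad
B^{[m]}=\exp\Bigl\{\sum_{s=1}^m\frac{\cE_{2s}}{\mu^{2s}}\Bigr\}\sinh\Bigl\{\sum_{s=0}^m\frac{\cE_{2s+1}}{\mu^{2s+1}}\Bigr\}.
\]
Formal expansion with $m=\infty$ gives series $\sum_{s\ge0}A_s(z)\mu^{-2s}$ and $\sum_{s\ge0}B_s(z)\mu^{-2s-1}$. The $A_s$ are single valued, and the $B_s$ change sign with $\zeta^{1/2}$. We shall use the Blaschke factor $\tau=(z-z^+)/(z-z^-)$, which has modulus $1$ on the real axis. Since $\zeta/\tau$ is analytic and nonzero in $\Cp$, we may let $\tau^{1/2}$ change sign with $\zeta^{1/2}$ as well.

The constants required are
\[
\rho=\left(\frac{\Gamma_+}{\Gamma_-}\right)^{1/2},\qquad
\rho_0=\left(\frac\mu e\right)^\kappa\frac{(1-\lambda^2)^{(\mu+\kappa)/2}}{(1-\lambda)^\mu},\qquad
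\Lambda_n=\sum_{s=1}^{n-1}\frac{E_s^+(\infty)}{\mu^s},
\]
\[
K_{-1}=\frac{e^{(\mu-\kappa+1/3)\pi i/2}\,\Gamma(2\mu+1)}{\Gamma_-\,\rho},\qquad
K_0=e^{(\kappa-\mu)\pi i/2}\rho,\qquad K_1=\frac{e^{(\mu+\kappa-1/3)\pi i/2}}\rho.
\]
The sum $\Lambda_n$ is real and contains only odd powers of $\mu$. Our second main result is the following.

\begin{theorem}\label{thmAi}
There are functions $A(\mu,z)$ and $B(\mu,z)$, with $A$ and $B/\zeta^{1/2}$ analytic in $\Cp$, such that $y_j=2\sqrt\pi\,\mu^{1/6}K_jw_j$ for $j=0,\pm1$, where
\begin{equation}\label{w}
w_j=\phi\left\{\Ai_j(\mu^{2/3}\zeta)\,A+\Ai_j'(\mu^{2/3}\zeta)\,\frac B{\mu^{1/3}\zeta^{1/2}}\right\}.
\end{equation}
For each $m\ge0$ the following hold as $\mu\to\infty$.

\smallskip\noindent
{\rm(i)} The singularities of $A_s$ and $B_s/\zeta^{1/2}$ at $z^+$ are removable, and uniformly for $z\in\Cp$
\begin{equation}\label{series}
A=\sum_{s=0}^m\frac{A_s}{\mu^{2s}}+\OO(\mu^{-2m-2}),\qquad
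\frac B{\tau^{1/2}}=\sum_{s=0}^m\frac{B_s}{\tau^{1/2}\mu^{2s+1}}+\OO(\mu^{-2m-3}).
\end{equation}
{\rm(ii)} Uniformly for $z\in\Cp$ with $|z-z^+|\ge\delta$,
\[
A=A^{[m]}+\OO(\mu^{-2m-2}),\qquad B=B^{[m]}+\OO(\mu^{-2m-3}).
\]
{\rm(iii)} With $\Lambda=\Lambda_{2m+2}$, the factors $\rho^{\mp1}$ in $K_j$ equal $(\rho_0e^\Lambda)^{\mp1}(1+\delta^\pm)^{-1}$, where $\delta^\pm=\OO(\mu^{-2m-2})$. If $A=A^{[m]}(1+\tilde\eta)$ and $B=B^{[m]}(1+\eta)$ at $z=\infty$, then
\begin{equation}\label{delta}
|\delta^\pm|\le\max\{|\tilde\eta|,|\eta|\}\left(1+e^{\pm2\Lambda}\right).
\end{equation}
\end{theorem}

The representation \eqref{w} with (i) and (ii) is \cite[Thm.~3.2]{D21}, and substituting (iii) gives \cite[Thm.~3.1]{D21}. One point of interpretation should be noted. In \cite{D21} the errors in (ii) are written in relative form and described as uniform in $\Cp$. This cannot hold literally near $z^+$, where $A^{[m]}$ is unbounded, and that paper prescribes re-expansion or Cauchy's formula there. The re-expanded form is (i). We state (ii) additively, as in \cite{DGS20}, the source of those estimates. It gives relative error $\OO(\mu^{-2m-2})$ for $A$, and also for $B$ wherever $\cE_1$ is bounded away from zero.

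\begin{proof}
\emph{Step 1: exact formulas.} Define $w_j=y_j/(2\sqrt\pi\,\mu^{1/6}K_j)$. Then \eqref{conn} reads $\sum_je^{-2\pi ij/3}w_j=0$, which is the relation satisfied by the $\Ai_j$. As $\Ai_0$ and $\Ai_1$ have a nonzero constant Wronskian, \eqref{w} for $j=0,1$ defines analytic functions $A$ and $B/\zeta^{1/2}$. The case $j=-1$ then follows.

Off $\gamma_j$ put $v_j=e^{-\mu\xi_j}/(2\sqrt\pi\,\mu^{1/6}\zeta_j^{1/4})$, and define $\alpha_j,\tilde\alpha_j,\beta_j$ by
\[
\Ai_j(\mu^{2/3}\zeta)=v_j\alpha_j,\qquad
\Ai_j'(\mu^{2/3}\zeta)=-\mu^{1/3}\frac{d\xi_j}{d\zeta}\,v_j\tilde\alpha_j,\qquad w_j=\phi v_j\beta_j.
\]
By \eqref{airy}, $\alpha_j$ and $\tilde\alpha_j$ tend to $1$ as $\zeta\to\infty$ in closed subsectors of $|\arg(\zeta_j)|<\pi$. For $j\ne k$, in the region $S_{j,k}=(S_j\cup S_k)\setminus(\gamma_j\cup\gamma_k)$ we may choose $\zeta^{1/2}$ so that $\xi^+=\xi_j=-\xi_k$. Then \eqref{w} becomes $\beta_j=\alpha_jA-\tilde\alpha_jB$ and $\beta_k=\alpha_kA+\tilde\alpha_kB$. The determinant $\alpha_j\tilde\alpha_k+\alpha_k\tilde\alpha_j$ is a constant multiple of an Airy Wronskian, so it equals its limit $2$. Therefore
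\begin{equation}\label{cramer}
2A=\tilde\alpha_j\beta_k+\tilde\alpha_k\beta_j,\qquad2B=\alpha_j\beta_k-\alpha_k\beta_j.
\end{equation}

From \eqref{inf}, \eqref{xiends} and \eqref{xit} we find
\begin{equation}\label{limits}
\beta_0\to\rho_0/\rho,\qquad\beta_1\to\rho/\rho_0\qquad(z\to\infty\text{ in }\Cp),
\end{equation}
while \eqref{zero} shows that $\beta_{-1}$ and $\beta_0$ are bounded near $z=0$. In these two neighbourhoods the corresponding $\zeta_j$ have $|\arg(\zeta_j)|\le\frac23\pi+o(1)$, so \eqref{cramer} shows that $A$ and $B$ are bounded there. Thus, for fixed $\mu$ and $\lambda$, both $A$ and $B/\tau^{1/2}$ belong to the space $\mathscr H$ of bounded continuous functions on $\Cp$ that are analytic in its interior.

\smallskip
\emph{Step 2: the real axis.} The positive half axis lies in $S_{-1,0}$ and the negative one in $S_{-1,1}$. Each half axis is itself a progressive path for both of its indices $j$, and the integrals \eqref{omega} over it are $\OO(1)$ by the form of $F_s$. Theorem~\ref{thmLG} gives there
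\begin{equation}\label{beta}
\beta_j=c_j\exp\Bigl\{\sum_{s=1}^{n-1}\frac{E_s^+}{(-\mu)^s}\Bigr\}(1+\eta_{n,j}),\qquad\eta_{n,j}=\OO(\mu^{-n}),
\end{equation}
where $E_s^+$ is taken on the branch $\xi^+=\xi_j$, and $c_j$ is independent of $z$.

As a function of $\xi_j$, $e^{-\mu\xi_j}\alpha_j$ satisfies \eqref{Y} with $F_1=-a_1\xi_j^{-2}$. Then \eqref{rec} gives $F_s=-a_s\xi_j^{-s-1}$. The half axis is a horizontal line at distance at least $\frac12\pi\delta$ from $\xi_j=0$, and the initial conditions of Lemma~\ref{lem} follow from \eqref{airy} and Cauchy's estimate. So
\begin{equation}\label{alpha}
\alpha_j=\exp\Bigl\{\sum_{s=1}^{n-1}\frac{a_s}{s(-\mu\xi_j)^s}\Bigr\}\{1+\OO(\mu^{-n})\}.
\end{equation}
The same argument applies to $\tilde\alpha_j$, with $\tilde a_s$ in place of $a_s$.

We claim that each $c_j$ is $1+\OO(\mu^{-n})$. Since $\eta_{n,0}$ and $\eta_{n,1}$ vanish at infinity, \eqref{limits} gives
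\begin{equation}\label{c}
c_1=1/c_0=\rho/(\rho_0e^{\Lambda_n})>0.
\end{equation}
As $z\to+\infty$, both $w_0/w_1$ and $\Ai_0/\Ai_1$ tend to $0$. By the common three-term relation, $w_{-1}/w_1$ and $\Ai_{-1}/\Ai_1$ have the same nonzero limit, and hence $\beta_{-1}/\beta_1\to1$. Likewise $\beta_{-1}/\beta_0\to1$ as $z\to-\infty$. In each quotient the two values of $\xi_j$ agree, so
\begin{equation}\label{cc}
c_1=c_{-1}\{1+\eta_{n,-1}(\mu,+\infty)\},\qquad c_0=c_{-1}\{1+\eta_{n,-1}(\mu,-\infty)\}.
\end{equation}
Dividing gives $c_1^2=1+\OO(\mu^{-n})$, and the claim follows.

Insertion of \eqref{beta} and \eqref{alpha} in \eqref{cramer} now yields, uniformly on the real axis,
\begin{align*}
2A&=\exp\Bigl\{\sum_{s<n}\frac{\tilde\cE_s}{\mu^s}\Bigr\}+\exp\Bigl\{\sum_{s<n}\frac{\tilde\cE_s}{(-\mu)^s}\Bigr\}+\OO(\mu^{-n}),\\
2B&=\exp\Bigl\{\sum_{s<n}\frac{\cE_s}{\mu^s}\Bigr\}-\exp\Bigl\{\sum_{s<n}\frac{\cE_s}{(-\mu)^s}\Bigr\}+\OO(\mu^{-n}).
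\end{align*}
The coefficients are uniformly bounded there. Taking $n=2m+3$ and expanding, we obtain \eqref{series} for real $z$.

\smallskip
\emph{Step 3: the maximum principle.} Every $H\in\mathscr H$ satisfies
\begin{equation}\label{max}
\sup_{\Cp}|H|=\sup_{\mathbb R\setminus\{0\}}|H|.
\end{equation}
Indeed, apply the maximum principle to $H(z)\{z/(z+i)^2\}^t$, which vanishes at $0$ and $\infty$, and let $t\downarrow0$.

Fix $\lambda$, and suppose that $A_s\in\mathscr H$ for all $s<m$. The functions $\mu^{2m}(A-\sum_{s<m}A_s\mu^{-2s})$ lie in $\mathscr H$, and by Step~2 they converge uniformly on the real axis to $A_m$. By \eqref{max} they converge uniformly on $\Cp$. Their limit lies in $\mathscr H$, and by uniqueness of analytic continuation it equals $A_m$ away from $z^+$. By induction every $A_s$ is in $\mathscr H$, and in the same way so is every $B_s/\tau^{1/2}$.

The two remainders in \eqref{series} are therefore in $\mathscr H$. By \eqref{max}, their bounds on the real axis hold throughout $\Cp$ with the same constants. This proves (i). For $|z-z^+|\ge\delta$ the functions $\cE_s$ and $\tilde\cE_s$ are uniformly bounded, so (ii) follows from (i) by Taylor's theorem in $1/\mu$.

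\smallskip
\emph{Step 4: the constants.} By \eqref{c} with $n=2m+2$, we have $1+\delta^+=c_1$ and $1+\delta^-=c_0$, so $\delta^\pm=\OO(\mu^{-2m-2})$. At infinity, \eqref{cramer} and \eqref{limits} give $A\pm B=e^{\pm\Lambda}(1+\delta^\pm)$, whereas $A^{[m]}=\cosh\Lambda$ and $B^{[m]}=\sinh\Lambda$. Hence
\[
\delta^\pm=e^{\mp\Lambda}(\tilde\eta\cosh\Lambda\pm\eta\sinh\Lambda),\qquad
|\delta^\pm|\le e^{2|\Lambda|}\max\{|\tilde\eta|,|\eta|\}.
\]
Since $\Lambda=\OO(\mu^{-1})$, we have $e^{2|\Lambda|}\le1+e^{-2|\Lambda|}$ for large $\mu$, and \eqref{delta} follows.
\end{proof}

The solutions of \cite{DGS20} are normalised so that $c_0=1$. To pass to that normalisation, multiply $w_j$, $A$, $B$ and $1+\delta^\pm$ by $c_1$. Neither the error orders in (i) and (ii) nor the proof of \eqref{delta} is affected.

Finally, the proof supplies computable error bounds, different in form from those of \cite{DGS20}. On the real axis, the errors in \eqref{beta} and \eqref{alpha} are bounded by \eqref{basic}, and the $c_j$ are controlled by \eqref{c} and \eqref{cc}. Through \eqref{cramer} this bounds the remainders in \eqref{series} for real $z$. By \eqref{max}, the same numbers bound them at every point of $\Cp$.

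\end{document}
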